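\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\td}{tr.deg}
\DeclareMathOperator{\rr}{rat.rk}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\lt}{length}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The sharp form of Izumi's Theorem for Abhyankar valuations}
\author{Claude}
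\date{Autonomous unpublished manuscript}

\begin{abstract}
Rond and Spivakovsky proved that an Abhyankar valuation with archimedean semigroup, centered in an analytically irreducible local ring $(R,\m)$, is bounded by some multiple of the $\m$-adic order. We prove a sharp inequality which requires neither hypothesis. Let $\nu$ be centered in any noetherian local domain $R$ of dimension $d$, and let $x_1,\dots,x_d$ have algebraically independent initial forms in $\gr_\nu R$. Then $\nu(f)\le e(R/fR)\max_i\nu(x_i)$ for every $f\neq0$. This is one of a family of inequalities between the values of a system of parameters and its multiplicity, valid in every characteristic. In residue characteristic zero we show that monomial valuations on power series rings are extremal for all such inequalities.

We also sharpen the converse part of the theorem of Rond and Spivakovsky: for $d\geq 3$ a linear comparison of topologies can be replaced by one of order $o(n^{(d-1)/(d-2)})$, and this exponent is optimal. Applications are given to Rees valuations and to Artin--Rees numbers.
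\end{abstract}

\subjclass[2020]{Primary: 13A18. Secondary: 13H15, 13B22}

\maketitle

\section{Introduction}

Throughout, $(R,\m,\kk)$ is a noetherian local domain of dimension $d\geq1$, and $\nu$ is a valuation of its field of fractions whose value group $\Gamma$ may have any rank. We always suppose that $\nu$ is \emph{centered} in $R$, that is, $\nu\geq0$ on $R$ and $\nu>0$ on $\m$.

The vanishing of a non-zero element $f\in R$ can be measured by $\nu(f)$, by the order $\m(f):=\max\{n\mid f\in\m^n\}$, or by the multiplicity $e(R/fR)$, which we take to be $0$ if $f$ is a unit. The classical comparison between them is due to Izumi and Rees.

\begin{theorem}\label{IR}\cite{Iz}, \cite{Re1}, \cite{Re2}
If $R$ is analytically irreducible, there is an integer $C_R$ such that
$$e(R/fR)\le C_R\,\m(f)\qquad\text{for all }f\in R\setminus\{0\}.$$
Moreover, each divisorial valuation centered in $R$ is bounded by a multiple of the $\m$-adic order.
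\end{theorem}

For a regular ring one can take $C_R=1$. In order to discuss other valuations, consider the graded domain
$$\gr_\nu R:=\bigoplus_{\gamma\in\Gamma}\frac{\{f\in R\mid\nu(f)\geq\gamma\}}{\{f\in R\mid\nu(f)>\gamma\}}.$$

\begin{definition}
Non-zero elements $x_1,\dots,x_h\in\m$ are \emph{$\nu$-independent} if their initial forms in $\gr_\nu R$ are algebraically independent over $\kk$.
\end{definition}

By \cite[Corollary 2.4]{RS} the largest number of $\nu$-independent elements is
$$h(\nu):=\rr\nu+\td_\kk\nu,$$
the sum of the rational rank of $\Gamma$ and the transcendence degree over $\kk$ of the residue field of $\nu$. One has $h(\nu)\le d$ by \cite{Ab}, and $\nu$ is an \emph{Abhyankar valuation} when $h(\nu)=d$.

The semigroup $\Phi:=\nu(R\setminus\{0\})$ is \emph{archimedean} if each of its elements is bounded by a multiple of $\nu(\m)$. Put
$$Q_l:=\{f\in R\mid\nu(f)\geq l\,\nu(\m)\},\qquad\beta(n):=\inf\{l\geq1\mid Q_l\subset\m^n\}\in\N\cup\{\infty\}.$$

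\begin{definition}
The $\nu$-adic and $\m$-adic topologies are \emph{linearly equivalent} if $\beta(n)=O(n)$. The algebra $\gr_\nu R$ is \emph{weakly noetherian} if $\lt R/Q_l=O(l^{h(\nu)})$.
\end{definition}

Our starting point is the following theorem of Rond and Spivakovsky.

\begin{theorem}\label{RS}\cite[Theorem 1.11]{RS}
The following are equivalent:
\begin{enumerate}
\item $\nu$ is Abhyankar, $\Phi$ is archimedean and $R$ is analytically irreducible;
\item $\beta(n)=O(n)$ and $\gr_\nu R$ is weakly noetherian.
\end{enumerate}
\end{theorem}

We give sharp versions of both implications. Theorem \ref{RS} provides no value for the constant in $\beta(n)=O(n)$. It turns out that the dependence on $\nu$ can be read off from any $\nu$-independent family, and that a whole system of parameters can be estimated at once. Here is the main result.

\begin{theorem}\label{main}
Let $x_1,\dots,x_h$ be $\nu$-independent elements, with values $\lambda_1\le\dots\le\lambda_h$. If $h<d$, assume that $R$ is quasi-unmixed. Let $f_1,\dots,f_d$ be a system of parameters of $R$, numbered so that $\nu(f_1)\le\dots\le\nu(f_d)$.
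\begin{enumerate}
\item If $h=d$, then
$$\nu(f)\le e(R/fR)\,\lambda_d\qquad\text{for all }f\in R\setminus\{0\}.$$
\item Let $J\subset\{1,\dots,h\}$, and for $i\in J$ let $r_i$ be a positive rational number with $\nu(f_i)\geq r_i\lambda_i$. If $J$ consists of consecutive integers, or if $\ch\kk=0$, then
$$\prod_{i\in J}r_i\le e(f_1,\dots,f_d;R).$$
\item If $\ch\kk=0$, there exist a field $F$ of characteristic zero and a system of parameters $g_1,\dots,g_d$ of $F[[X]]=F[[X_1,\dots,X_d]]$ such that
$$\mu(g_i)\geq\nu(f_i)\ \text{ for all }i,\qquad e(g_1,\dots,g_d;F[[X]])\le e(f_1,\dots,f_d;R).$$
Here $\mu$ is the monomial valuation with $\mu(X_i)=\lambda_i$ for $i\le h$ and $\mu(X_i)=\nu(f_d)$ for $i>h$.
\end{enumerate}
\end{theorem}

\begin{rmk}
These statements are best possible in terms of the $\lambda_i$. For the monomial valuation with weights $\lambda_1\le\dots\le\lambda_d$, equality holds in (1) for $f=X_d^n$. It holds in (2) for $f_i=X_i^{r_i}$, whenever the $r_i$ are positive integers, equal to $1$ outside $J$, and the sequence $r_i\lambda_i$ is non-decreasing. Part (3) says that \emph{every} lower bound for the multiplicity, expressed through the $\lambda_i$ and lower bounds for the $\nu(f_i)$, holds in residue characteristic zero as soon as it holds for monomial valuations.
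\end{rmk}

Part (1) applies to every Abhyankar valuation on every noetherian local domain. Together with Theorem \ref{IR} it immediately gives:

\begin{corollary}\label{order}
Let $R$ be analytically irreducible, and let $\lambda$ be the largest value of $d$ given $\nu$-independent elements. Then $\nu(f)\le C_R\,\m(f)\,\lambda$ for all $f\neq0$. If $\Phi$ is archimedean, then $\beta(n)\le rn$ for every integer $r$ with $r\,\nu(\m)\geq C_R\lambda$.
\end{corollary}

Our second theorem concerns the implication (2)$\implies$(1) of Theorem \ref{RS}.

\begin{theorem}\label{gap}
Write $h=h(\nu)$.
\begin{enumerate}
\item If $\gr_\nu R$ is weakly noetherian, there is $c>0$ such that $\beta(n)^{h-1}\geq c\,n^{d-1}$ whenever $\beta(n)$ is finite. If in addition $d\geq3$ and
$$\liminf_{n\to\infty}\ \beta(n)\,n^{-\frac{d-1}{d-2}}=0,$$
then $\nu$ is Abhyankar, $\Phi$ is archimedean and $R$ is analytically irreducible.
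\item For all integers $2\le h\le d$ there is a valuation $\nu$ centered in $\CC[[y_0,\dots,y_{d-1}]]$ such that $h(\nu)=h$, the graded algebra of $\nu$ is weakly noetherian, and $\beta(n)=O(n^{\frac{d-1}{h-1}})$.
\end{enumerate}
\end{theorem}

The two theorems are proved in Parts \ref{S2} and \ref{S3}, and Part \ref{S4} contains applications.

Several bounds for the constant in Izumi's inequality were known. For real valuations on smooth varieties, Ein, Lazarsfeld and Smith \cite{ELS} and Datta \cite{Da} obtain the inequality from multiplier and test ideals. For excellent regular $\Q$-algebras the log discrepancy is an admissible constant \cite[Proposition 5.10]{JM}. Bounds by a multiple of the log discrepancy are due to Li \cite{Li} for klt singularities, and to Luo and Polstra \cite{LP} for divisorial valuations on strongly $F$-regular $\Q$-Gorenstein rings. All of these restrict the singularities of $R$. In other directions, Boucksom, Favre and Jonsson \cite{BFJ} prove a Lipschitz refinement, Blum, Liu and Qi \cite{BLQ} relate linear equivalence to positivity of the volume, and Polstra \cite{Po} bounds $C_R$ uniformly over the local rings of a normal variety. The case $J=\{1,\dots,d\}$ of Theorem \ref{main} (2) is the usual comparison of multiplicity with volume.

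The main step of our proof is a deformation. We adjoin a variable $s$ and move the hypersurfaces $f_i=0$, without changing them at $s=0$, until they pass through an arc attached to $\nu$. In residue characteristic zero we can also remove the first terms of their Taylor expansions along the arc. The reduction to this situation adapts two known techniques: the replacement of a weight order by integer weights, familiar from Gr\"obner theory \cite[Chapter 1]{St}, and specialization to a graded algebra, as in \cite{Te}. The Taylor expansion requires a generically finite map to be generically \'etale. For this reason we do not know whether part (3), or part (2) for arbitrary $J$, holds when $\ch\kk>0$.

\subsection{Conventions}
The set $\N$ contains $0$. We write $y^\alpha=\prod y_j^{\alpha_j}$ and $\langle a,\alpha\rangle=\sum\alpha_ja_j$. For an ideal $I$, $\nu(I)$ is the least value of an element of $I$, $\overline I$ is the integral closure, and $e(I;A)$ is the Hilbert--Samuel multiplicity in the local ring $A$. A local ring is quasi-unmixed if its completion is equidimensional.

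Multiplicities do not increase on passing to a quotient ring of the same dimension. If $z_1,\dots,z_n$ is a system of parameters of a complete local domain $A$ and $\p$ is a minimal prime of $(z_1,\dots,z_j)$, then $\dim A_\p=j$, $\dim A/\p=n-j$, and the associativity formula \cite[(24.7)]{Na} gives
\begin{equation}\label{assoc}
e(z_1,\dots,z_j;A_\p)\;e(z_{j+1},\dots,z_n;A/\p)\le e(z_1,\dots,z_n;A).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{S2}

We first replace the values of $\nu$ by integers.

Let $S$ be a noetherian local ring with residue field $k$, and let $y_1,\dots,y_N$ generate its maximal ideal. Let $a=(a_1,\dots,a_N)$ be positive elements of an ordered abelian group. Denote by $F_\gamma$ (resp.\ $F_{\gamma+}$) the ideal generated by the $y^\alpha$ whose weight $\langle a,\alpha\rangle$ is at least $\gamma$ (resp.\ greater than $\gamma$). Then
$$\bigoplus_\gamma F_\gamma/F_{\gamma+}=k[Y_1,\dots,Y_N]/H_a,$$
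where the ideal $H_a$ is homogeneous for the weights $a$.

\begin{lemma}\label{weights}
Assume that $S$ is complete. Fix finitely many homogeneous linear inequalities with rational coefficients, strict or not, which are satisfied by $a$. There is a vector $b$ of positive integers which satisfies them and for which $H_b=H_a$.
\end{lemma}

\begin{proof}
Consider a series $\sum_{\alpha\in E}c_\alpha y^\alpha$, where $E\subset\N^N$ and the $c_\alpha$ are units. The set $E$ has finitely many minimal elements for the product order. Grouping each term with a minimal term dividing it, we see that
\begin{equation}\label{dickson}
\text{the series equals a finite sum }\sum_{\alpha\text{ minimal in }E}c'_\alpha y^\alpha\text{ with the }c'_\alpha\text{ units.}
\end{equation}
Every element of $F_{\gamma+}$ is such a series with all weights greater than $\gamma$. Indeed, one expands the non-unit coefficients in terms of the $y_j$, proceeding by increasing total degree.

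Call a non-zero polynomial of $S[Y]$ a \emph{relation} if it vanishes at $y$ and its non-zero coefficients are units. Its $a$-initial form is the image in $k[Y]$ of the sum of its terms of least weight. By the above, the non-zero homogeneous elements of $H_a$ are exactly the $a$-initial forms of relations.

Choose finitely many relations whose $a$-initial forms generate $H_a$. We require that $b$ be positive, satisfy the given inequalities, and give these relations the same initial forms as $a$ does. This is a finite system of homogeneous rational linear equations and inequalities. It has a solution in an ordered group, so by Fourier--Motzkin elimination it has one in $\Q$, hence in $\Z$. For such a solution $b$ we have $H_a\subset H_b$.

Let $\Sigma$ be a set of monomials forming a basis of $k[Y]/H_a$. It spans $k[Y]/H_b$. Suppose $H_b\ne H_a$. Then some non-trivial combination of elements of $\Sigma$ of one $b$-weight lies in $H_b$. Lift it to $S$, and correct it successively by combinations of elements of $\Sigma$ of larger and larger $b$-weight. We get a non-empty series with unit coefficients, supported in $\Sigma$, whose sum is zero. By \eqref{dickson} there is a relation supported in $\Sigma$. Its $a$-initial form is a non-zero element of $H_a$ supported in $\Sigma$, which is impossible.
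\end{proof}

We return to the hypotheses of Theorem \ref{main}. The next lemma retains all that we need to know about $\nu$.

\begin{lemma}\label{chart}
Let $y_1,\dots,y_N$ be non-zero generators of $\m$ with $y_i=x_i$ for $i\le h$. Fix finitely many homogeneous rational linear inequalities satisfied by $a=(\nu(y_1),\dots,\nu(y_N))$. There exist positive integers $b_1,\dots,b_N$ satisfying them, and local homomorphisms
$$R\hookrightarrow R',\qquad A:=R'[[s]]\longrightarrow B,$$
with the following properties.
\begin{enumerate}
\item[(a)] $R'$ is a complete local domain of dimension $d$, with maximal ideal $\m R'$ and algebraically closed residue field $k$. We have $e(IR';R')\le e(I;R)$ for each $\m$-primary ideal $I$, and $e(R'/fR')\le e(R/fR)$ for $0\ne f\in\m$.
\item[(b)] $B$ is a complete regular local ring of dimension $d+1$ with residue field $k$. The element $s$ is part of a regular system of parameters of $B$, and $y_j\in s^{b_j}B$ for all $j$.
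\item[(c)] There are $x_{h+1},\dots,x_d\in R'$, positive integers $l_1,\dots,l_d$ with $l_i=b_i$ for $i\le h$, and elements $c_i\in R'$, $\xi_i\in B$ such that
$$u_i:=x_i-c_is^{l_i}\in A\quad\text{has image }s^{l_i}\xi_i\text{ in }B\qquad(1\le i\le d),$$
and $s,\xi_1,\dots,\xi_d$ is a system of parameters of $B$. It is a regular system of parameters if $\ch\kk=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\kk[Y]\to\gr_\nu R$ sending $Y_j$ to the initial form of $y_j$ kills $H_a$. Hence $H_a\cap\kk[Y_1,\dots,Y_h]=0$.

Let $k$ be an algebraic closure of $\kk$. Write $\widehat R$ as a quotient of $\Lambda[[Z_1,\dots,Z_N]]$, with $\Lambda$ a field or a Cohen ring. Extend $\Lambda$ to a field or Cohen ring $\Lambda^*$ with residue field $k$, and let $R^*$ be the corresponding quotient of $\Lambda^*[[Z_1,\dots,Z_N]]$. It is flat over $R$ with maximal ideal $\m R^*$, so multiplicities are unchanged and $H_a$ is replaced by $H_a\otimes_\kk k$. If $\widehat R$ is equidimensional then so is $R^*$, because each quotient of $\widehat R$ by a minimal prime is finite and torsion-free over a $d$-dimensional power series ring over $\Lambda$ or $\kk$. Choose $b$ by applying Lemma \ref{weights} to $R^*$, and put
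$$\mathcal R:=R^*[t,\,y_1t^{-b_1},\dots,y_Nt^{-b_N}]\subset R^*[t,t^{-1}].$$
Then $\mathcal R/t\mathcal R=k[Y]/H_b$ contains the polynomial ring $k[Y_1,\dots,Y_h]$. So there is a minimal prime $P$ of $t\mathcal R$ modulo which the $x_it^{-b_i}$, $i\le h$, are algebraically independent over $k$.

The quotient of $\mathcal R$ by a minimal prime contained in $P$ has the form $\mathcal R'=R'[t,y_jt^{-b_j}]$, where $R'$ is the quotient of $R^*$ by a minimal prime. By flatness $R$ embeds in $R'$. In $\mathcal R'$ the prime $P$ has height one and lies over $\m R'$. By the dimension formula, its residue field has transcendence degree $\dim R'$ over $k$. Thus $\dim R'\geq h$. Since $h=d$ or $R^*$ is equidimensional, we get $\dim R'=d$, and (a) follows.

Let $K'$ be the field of fractions of $R'$. A prime over $P$ in the normalization of $\mathcal R'$ defines a valuation $w:K'(t)^*\to\Z$. This prime and its symbolic powers are homogeneous, so the value of a Laurent polynomial in $t$ is the least value of its terms. Let $q=w(t)$, write $t=s^q$, and extend $w$ to $K'(s)$ by
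$$w\Big(\sum_nz_ns^n\Big)=\min_n\,(w(z_n)+n),\qquad z_n\in K'.$$
Replace $b$ by $qb$. Now $s$ is a uniformizer of $w$, we have $w(y_j)\geq b_j$, and the $x_is^{-b_i}$, $i\le h$, have algebraically independent residues. The residue field of $w$ has transcendence degree $d$ over $k$, and by the last formula it is generated by the residues of the elements $zs^{-w(z)}$ with $0\ne z\in R'$. Choose $x_{h+1},\dots,x_d\in\m R'$ so that, with $l_i:=w(x_i)$, the residues of $x_1s^{-l_1},\dots,x_ds^{-l_d}$ form a transcendence basis.

The valuation ring of $w$ is a localization of the integral closure of $\mathcal R'$ in $K'(s)$, and this closure is finite over $\mathcal R'$ since $R'$ is excellent. Inverting one element, we obtain a finitely generated $R'[s]$-subalgebra $\mathcal B$ of the valuation ring, with the same field of fractions, which contains all the $x_is^{-l_i}$ and $y_js^{-b_j}$ and in which the center of $w$ is $s\mathcal B$. The $x_is^{-l_i}$ define a dominant morphism from the $d$-dimensional $k$-variety $\operatorname{Spec}\mathcal B/s\mathcal B$ to $\mathbb A^d_k$. Choose a regular closed point at which it is quasi-finite, and \'etale if $\ch k=0$. Let $B$ be the completed local ring of $\mathcal B$ at this point. Let $c_i\in R'$ lift the value of $x_is^{-l_i}$ there, and put $\xi_i:=x_is^{-l_i}-c_i$. Then (b) and (c) hold.
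\end{proof}

The following lemma is a count of monomials.

\begin{lemma}\label{volume}
Let $(T,\m_T,k)$ be a complete local domain with a system of parameters $z_1,\dots,z_n$, and let $v_1,\dots,v_m\in\m_T$. Give $z_i$ and $v_j$ positive integer weights $p_i$ and $q_j$. Let $F_r$ be the ideal generated by the monomials in $z,v$ of weight at least $r$. Suppose that the classes of $v_1,\dots,v_m$ in
$$G:=\bigoplus_{r\geq0}F_r/(F_{r+1}+\m_TF_r)$$
are algebraically independent over $k$. Then there is $E\subset\{1,\dots,n\}$ with $m$ elements such that the classes of the $v_j$ and of the $z_i$, $i\notin E$, are algebraically independent, and
$$\prod_{i\in E}p_i\le e(z_1,\dots,z_n;T)\,q_1\cdots q_m.$$
\end{lemma}

\begin{proof}
The ring $G$ is the quotient of $T[t,z_it^{-p_i},v_jt^{-q_j}]/(t)$ by a nilpotent ideal. By the dimension formula all its irreducible components have dimension $n$. On one of them the $v_j$ remain algebraically independent. Complete them to a transcendence basis of this component by $n-m$ of the $z_i$, and let $E$ index the other $z_i$. Counting monomials in this basis, we get
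$$\liminf_{r\to\infty}\frac{n!}{r^n}\lt T/F_r\geq\frac1{q_1\cdots q_m\prod_{i\notin E}p_i}.$$
Let $L$ be a common multiple of the $p_i$ and let $I=(z_1^{L/p_1},\dots,z_n^{L/p_n})$. Since $I^r\subset F_{Lr}$, the left side is at most $e(I;T)/L^n=e(z_1,\dots,z_n;T)/(p_1\cdots p_n)$.
\end{proof}

We can now carry out the deformation. In the next two propositions, $R'$, $A$, $B$ are as in Lemma \ref{chart}, with $l_1\le\dots\le l_h$. We fix a system of parameters $f_1,\dots,f_d$ of $R'$ and integers $1\le p_1\le\dots\le p_d$ such that
$$f_i\in s^{p_i}B\qquad(1\le i\le d).$$
Put $e':=e(f_1,\dots,f_d;R')$. We use two simple facts. First, if $\tilde f_i\in f_i+sA$ for all $i$, then $(\tilde f_1,\dots,\tilde f_d,s)=(f_1,\dots,f_d,s)$, so that
\begin{equation}\label{conserve}
e(\tilde f_1,\dots,\tilde f_d,s;A)=e'.
\end{equation}
Second, let $\fc\subset B$ be generated by $d$ elements which complete $s$ to a regular system of parameters. Then $B/\fc$ is a complete discrete valuation ring with uniformizer $s$ and residue field $k$. Hence
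\begin{equation}\label{arc}
A\longrightarrow B/\fc\quad\text{is surjective.}
\end{equation}
This is the arc mentioned in the Introduction.

\begin{prop}\label{interval}
For $0\le j<m\le h$ we have $p_{j+1}\cdots p_m\le e'\,l_{j+1}\cdots l_m$.
\end{prop}

\begin{proof}
Fix $\fc$ as above. Since $f_i\in sB$, by \eqref{arc} we can choose $\tilde f_i\in f_i+sA$ with image in $\fc$, for $1\le i\le j$. Let $\q\subset\fc$ be a minimal prime of $(\tilde f_1,\dots,\tilde f_j)B$. The domain $C:=B/\q$ has dimension at least $d+1-j$, and $s\ne0$ in $C$. Let $\bar C$ be its quotient by a minimal prime of $sC$. It has dimension at least $d-j$, and it is a $k$-algebra because $\m B\subset sB$.

Let $\tau$ be the transcendence degree over $k$ of the images of $\xi_1,\dots,\xi_m$ in $\bar C$. The $k$-algebra which they generate, localized at the origin, has a system of parameters with $\tau$ elements. These elements and $\xi_{m+1},\dots,\xi_d$ generate an ideal of finite colength in $\bar C$. Therefore $d-j\le\tau+d-m$. So there is a set $K\subset\{1,\dots,m\}$ with $m-j$ elements such that the $\xi_i$, $i\in K$, are algebraically independent in $\bar C$.

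Choose a minimal prime $\p$ of $(\tilde f_1,\dots,\tilde f_j)A$ inside the kernel of $A\to C$, and put $T:=A/\p$. By \eqref{assoc} and \eqref{conserve}, the sequence $z=(s,f_{j+1},\dots,f_d)$ is a system of parameters of $T$ of multiplicity at most $e'$. Give it the weights $1,p_{j+1},\dots,p_d$. Let $v$ consist of $s$ with weight $1$ and the $x_i$, $i\in K$, with weights $l_i$.

In the notation of Lemma \ref{volume} we have $F_rC\subset s^rC$ and $\m_TC\subset sC$. Division by $s^r$ in degree $r$ therefore defines a homomorphism of graded $k$-algebras $G\to\bar C[Z]$. It sends the class of $s$ to $Z$ and the class of $x_i$ to $(\xi_i+c_i)Z^{l_i}$. These images are algebraically independent, so Lemma \ref{volume} applies. The element $s$ occurs in $v$, hence its index in $z$ belongs to $E$. Removing this index from $E$, we find a set $E'\subset\{j+1,\dots,d\}$ with $m-j$ elements such that
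$$p_{j+1}\cdots p_m\le\prod_{i\in E'}p_i\le e'\prod_{i\in K}l_i\le e'\,l_{j+1}\cdots l_m.\qedhere$$
\end{proof}

Let $M_i$ denote the ideal generated by $X_{h+1},\dots,X_d$ and by the monomials $X_1^{\alpha_1}\cdots X_h^{\alpha_h}$ with $\langle l,\alpha\rangle\geq p_i$. It contains a power of $(X_1,\dots,X_d)$.

\begin{prop}\label{taylor}
Assume that $\ch\kk=0$. There are a field $F$ of characteristic zero and a system of parameters $g_1,\dots,g_d$ of $F[[X]]$ with $g_i\in M_i$ and
$$\prod_{i=1}^h\max\Big(1,\frac{p_i}{l_i}\Big)\le e(g_1,\dots,g_d;F[[X]])\le e'.$$
\end{prop}

\begin{proof}
By Lemma \ref{chart} (c) we may take $\fc=(\xi_1,\dots,\xi_d)$. Let $M_i(\xi)\subset B$ be the ideal obtained from $M_i$ by substituting $\xi$ for $X$. By repeated use of \eqref{arc}, the $A$-module $B/M_i(\xi)$ is generated by the $\xi^\alpha$ with $\alpha\in\N^h$ and $\langle l,\alpha\rangle<p_i$. So we can write
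$$f_is^{-p_i}\equiv\sum_{\langle l,\alpha\rangle<p_i}c_{i\alpha}\xi^\alpha\mod M_i(\xi),\qquad c_{i\alpha}\in A.$$
Define
$$\tilde f_i:=f_i-\sum_{\langle l,\alpha\rangle<p_i}c_{i\alpha}\,s^{\,p_i-\langle l,\alpha\rangle}\,u^\alpha\ \in A.$$
The image of $\tilde f_i$ in $B$ lies in $M_i(\xi)\subset\fc$. All the exponents of $s$ in the sum are positive, so $\tilde f_i\in f_i+sA$.

Let $\p$ be the kernel of $A\to B/\fc$. It contains $\tilde f_1,\dots,\tilde f_d$ and $\dim A/\p=1$, so it is a minimal prime of $(\tilde f_1,\dots,\tilde f_d)$. By \eqref{assoc} and \eqref{conserve},
$$e(\tilde f_1,\dots,\tilde f_d;A_\p)\le e'.$$
The completion of $B_\fc$ is $F[[X]]$, where $F$ is the field of fractions of $B/\fc$ and $X_i=\xi_i$. The map $\widehat{A_\p}\to F[[X]]$ is an isomorphism on residue fields by \eqref{arc}, and it sends $u_is^{-l_i}\in\p A_\p$ to $X_i$. Hence it is surjective. Both rings have dimension $d$, so the images $g_i\in M_i$ of the $\tilde f_i$ form a system of parameters of multiplicity at most $e'$.

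It remains to prove the first inequality. Put $\rho_{ij}:=\max(1,p_i/l_j)$ for $j\le h$ and $\rho_{ij}:=1$ for $j>h$; the latter amounts to giving $X_j$ a very large weight. Then $\log\rho_{ij}$ is a convex function of the difference of the $i$-th and $j$-th terms of two non-decreasing sequences. By the rearrangement inequality,
\begin{equation}\label{monge}
\prod_i\rho_{ii}\le\prod_i\rho_{i\sigma(i)}\qquad\text{for every permutation }\sigma\text{ of }\{1,\dots,d\}.
\end{equation}
Choose $n\geq1$ with all $n\rho_{ij}$ integers, and let $I_i:=(X_1^{n\rho_{i1}},\dots,X_d^{n\rho_{id}})$. Each monomial $X^\alpha$ of $M_i$ satisfies $\sum_j\alpha_j/\rho_{ij}\geq1$. Hence $g_i^n\in\overline{I_i}$.

Let $w$ be a real valuation centered in $F[[X]]$. We claim that $w(X_i^{n\rho_{ii}})=w(I_i)$ for some $i$. If not, for each $i$ there is $j(i)$ with $\rho_{ij(i)}w(X_{j(i)})<\rho_{ii}w(X_i)$. The product of these inequalities along a cycle of the map $i\mapsto j(i)$ contradicts \eqref{monge}. By the claim and the valuative criterion, $\sum_iX_i^{n\rho_{ii}}\prod_{j\ne i}I_j$ is a reduction of $I_1\cdots I_d$. In other words, the $X_i^{n\rho_{ii}}$ form a joint reduction of $I_1,\dots,I_d$.

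The mixed multiplicity of $I_1,\dots,I_d$ equals the multiplicity of any joint reduction, and is at most the multiplicity of any system of parameters with $i$-th member in $\overline{I_i}$ \cite[\S\S17.4--17.5]{SH}. Therefore
$$n^d\prod_i\rho_{ii}\le e(g_1^n,\dots,g_d^n;F[[X]])=n^de(g_1,\dots,g_d;F[[X]]).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In each application of Lemma \ref{chart} we include $\lambda_1\le\dots\le\lambda_h$ among the inequalities to be preserved.

(1) We may assume $f\in\m$. Let $e=e(R/fR)$ and suppose that $\nu(f)>e\lambda_d$. Apply Lemma \ref{chart} with $f$ among the $y_j$, preserving this inequality. Then $f\in s^pB$ with $p>e\,l_d$. Since $k$ is infinite, the maximal ideal of $R'/fR'$ has a reduction generated by the images of $d-1$ elements $z_1,\dots,z_{d-1}\in\m R'$. As $f$ is not a zero divisor,
$$e(z_1,\dots,z_{d-1},f;R')=e(R'/fR')\le e.$$
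The $z_i$ lie in $sB$. Proposition \ref{interval} for this system of parameters, the integers $1,\dots,1,p$ and $(j,m)=(d-1,d)$ gives $p\le e\,l_d$, a contradiction.

(2) Apply Lemma \ref{chart} with $f_1,\dots,f_d$ among the $y_j$, preserving the order of their values and the inequalities $\nu(f_i)\geq r_i\lambda_i$. Let $p_i$ be the integer assigned to $f_i$. Then $r_i\le p_i/l_i$ for $i\in J$, and $e'\le e(f_1,\dots,f_d;R)$. The two cases follow from Propositions \ref{interval} and \ref{taylor} respectively.

(3) Let $e=e(f_1,\dots,f_d;R)$. Apply Lemma \ref{chart} with the $f_i$ among the $y_j$, preserving the order of their values. Preserve also every inequality $\langle\lambda,\alpha\rangle<\nu(f_i)$ which holds with $\alpha\in\N^h$ of total degree at most $e$. Let $g_1,\dots,g_d$ be given by Proposition \ref{taylor}. Every monomial of $M_i$ of degree at most $e$ then has $\mu$-value at least $\nu(f_i)$.

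The ideal $(g)=(g_1,\dots,g_d)$ has colength at most $e$, so $(X)^{e+1}\subset(X)(g)$. By Nakayama's Lemma, $(g)$ does not change when we delete from each $g_i$ its terms of degree greater than $e$. After this deletion $\mu(g_i)\geq\nu(f_i)$, as required.
\end{proof}

\section{Proof of Theorem \ref{gap}}\label{S3}

\begin{proof}[Proof of (1)]
We refine the length count of \cite{RS} by working modulo an element $x$ with $\nu(x)=\nu(\m)$. Let $N(l):=\lt R/Q_l$, and suppose that $\beta=\beta(n)$ is finite. Since $Q_{l+1}:x=Q_l$, for every $l\geq\beta$ we have
$$N(l+1)-N(l)=\lt\frac R{Q_{l+1}+xR}\geq\lt\frac R{\m^n+xR}\geq c_1n^{d-1},$$
where $c_1>0$ is independent of $l$ and $n$. Summing over $\beta\le l<2\beta$ gives
$$c_1\beta\,n^{d-1}\le N(2\beta)\le c_2\beta^h$$
for a constant $c_2$. This is the first assertion.

Under the additional hypothesis, the non-decreasing function $\beta$ is finite everywhere, so the two topologies are equivalent. By \cite[Remark 2.1]{RS}, $\Phi$ is archimedean and $R$ is analytically irreducible. If we had $h\le d-1$, then $\beta(n)^{d-2}\geq c\,n^{d-1}$ for all $n$, contrary to the hypothesis.
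\end{proof}

The examples for (2) are modelled on Osgood's map $(u,v)\mapsto(u,uv,uve^v)$. They rest on the following zero estimate. The matrix in its proof is the classical one showing that the exponent in Siegel's Lemma is optimal (see \cite[Chapter I]{Sc}).

\begin{lemma}\label{zero}
Let $1\le m\le n$, and let $\psi_1,\dots,\psi_n\in\CC[[v_1,\dots,v_m]]$ be series whose coefficients, taken together, are algebraically independent over $\Q$. There is a constant $C$ such that
$$\ord P(\psi_1,\dots,\psi_n)\le C\,D^{n/m}$$
for every $D\geq1$ and every non-zero complex polynomial $P$ of degree at most $D$.
\end{lemma}

\begin{proof}
For fixed $C$ and $D$, the assertion is the injectivity of a linear map whose matrix entries are integer polynomials in the coefficients of the $\psi_i$. So it is enough to find, for each $D$, one $n$-tuple of series satisfying the estimate, with $C$ independent of $D$.

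Put $q=n-m$. By Bertrand's postulate there are distinct primes $p_{ij}$, for $1\le i\le q$ and $1\le j\le m$, with $D^{1/m}<p_{ij}=O(D^{1/m})$. Define $L:\Z^n\to\Z^m$ by
$$L_j(z):=p_{1j}\cdots p_{qj}\Big(\sum_{i=1}^q\frac{z_i}{p_{ij}}-z_{q+j}\Big).$$
Its entries $L_{ji}$ are integers of size $O(D^{q/m})$. If $L(z)=0$, then $p_{ij}$ divides $z_i$ for all $i\le q$ and all $j$. Since $p_{i1}\cdots p_{im}>D$, the kernel of $L$ contains no non-zero vector with all $|z_i|\le D$.

Take $\psi_i:=\prod_j(1+v_j)^{L_{ji}}$. Distinct monomials of degree at most $D$ in the $\psi_i$ are then distinct Laurent monomials in the $1+v_j$. So $P(\psi)$ is a non-zero Laurent polynomial in the $1+v_j$ with exponents $O(D^{1+q/m})=O(D^{n/m})$. Up to a unit it is a non-zero polynomial in $v$ of degree $O(D^{n/m})$, and this bounds its order.
\end{proof}

\begin{proof}[Proof of (2)]
Take $m=h-1$ and series $\psi_1,\dots,\psi_{d-1}$ as in Lemma \ref{zero}. Define
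$$\varphi:R=\CC[[y_0,\dots,y_{d-1}]]\longrightarrow\CC[[u,v_1,\dots,v_m]],\qquad\varphi(y_0)=u,\quad\varphi(y_i)=u\psi_i,$$
and put $\nu(f):=\ord\varphi(f)$. Let $f$ have order $D\geq1$ and leading form $f_D$. The coefficient of $u^D$ in $\varphi(f)$ is $f_D(1,\psi)$, so
$$\nu(f)\le D+C\,D^{\frac{d-1}{h-1}}.$$
Thus $\varphi$ is injective, $\nu$ is a valuation centered in $R$ with $\nu(\m)=1$, and $\beta(n)=O(n^{\frac{d-1}{h-1}})$.

The algebra $\gr_\nu R$ is a graded subalgebra of $\CC[u,v_1,\dots,v_m]$. It contains $u$, and it contains $u$ times the linear part of each $\psi_i$, which is the initial form of $y_i-\psi_i(0)y_0$. These linear parts span all linear forms in $v$. Hence $h(\nu)=h$ and $\lt R/Q_l=O(l^h)$.
\end{proof}

\section{Applications}\label{S4}

We begin with Izumi's inequality in higher codimension. The valuation need not be Abhyankar: it suffices that $h(\nu)$ exceed the dimension of the subscheme considered.

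\begin{corollary}\label{ci}
Let $R$ and $x_1,\dots,x_h$ be as in Theorem \ref{main}, in any characteristic. Let $f_1,\dots,f_c$ be part of a system of parameters, with $\nu(f_1)\le\dots\le\nu(f_c)$ and $n:=d-c<h$. If $\nu$ is real valued, then
$$\nu(f_1)\cdots\nu(f_{h-n})\le e\big(R/(f_1,\dots,f_c)\big)\,\lambda_{n+1}\cdots\lambda_h.$$
\end{corollary}

\begin{proof}
Passing to $R[Z]_{\m R[Z]}$ and to the Gauss extension of $\nu$, we may assume that $\kk$ is infinite. Let $z_1,\dots,z_n$ generate a reduction of the maximal ideal of $R/(f_1,\dots,f_c)$. The $f_i$ and $z_j$ form a system of parameters of $R$ of multiplicity at most $e(R/(f_1,\dots,f_c))$. The $(n+i)$-th smallest of its values is at least $\nu(f_i)$. Apply Theorem \ref{main} (2) with $J=\{n+1,\dots,h\}$.
\end{proof}

Part (3) of Theorem \ref{main} is stronger than part (2), because the exponents of monomials are integers. In the next statement, part (2) would only give a bound close to $n^h$ when $\nu(I)$ is close to $n\lambda_h$.

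\begin{corollary}
Let $R$ and $x_1,\dots,x_h$ be as in Theorem \ref{main}, with $\ch\kk=0$. If $I$ is $\m$-primary and $\nu(I)>n\lambda_h$ for some $n\in\N$, then $e(I;R)\geq(n+1)^h$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} (3) to a minimal reduction of $I$. Every $g_i$ lies in the ideal $(X_1,\dots,X_h)^{n+1}+(X_{h+1},\dots,X_d)$, which has multiplicity $(n+1)^h$.
\end{proof}

Rond and Spivakovsky prove an inclusion $I^j:f^n\subset I^{j-rn}$ with $r$ depending on $I$ and $f$ \cite[Proposition 3.8]{RS}. Huneke's uniform Artin--Rees theorem \cite{Hu} gives an unspecified $r$ independent of $I$. For integral closures we obtain an explicit value.

\begin{corollary}\label{AR}
Let $R$ be quasi-unmixed, let $f\in R$ be non-zero, and put $r=e(R/fR)$.
\begin{enumerate}
\item Every Rees valuation $\nu$ of an $\m$-primary ideal $I$ satisfies $\nu(f)\le r\,\nu(I)$.
\item For every ideal $I$ and all $j,n\in\N$ with $j\geq rn$, we have $\overline{I^j}:f^n\subset\overline{I^{j-rn}}$.
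\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take $x\in I$ with $\nu(x)=\nu(I)$. Since $R$ is universally catenary, the center of $\nu$ in $R[I/x]$ has height one, and its residue field has transcendence degree $d-1$ over $\kk$. Choose $x_2,\dots,x_d\in I$ such that the residues of the $x_i/x$ are algebraically independent. Then $x,x_2,\dots,x_d$ are $\nu$-independent and all have value $\nu(I)$. Apply Theorem \ref{main} (1).

(2) If $I$ is $\m$-primary, this follows from (1), since the Rees valuations of $I$ determine the integral closures of all its powers. For any other proper ideal, apply this case to $I+\m^N$ and use the equality $\bigcap_N\overline{I'+\m^N}=\overline{I'}$, valid for every ideal $I'$ \cite[\S6.8]{SH}.
\end{proof}

For a regular ring and $I=\m$, the inclusion in (2) is an equality, so $r$ cannot be lowered in general.

\begin{corollary}
Let $R$ be analytically irreducible, let $I$ be $\m$-primary, and let $0\ne f\in\m$. Then
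$$e(I;R/fR)\le e(I;R)\,e(R/fR),$$
and any two Rees valuations $\nu,\nu'$ of $I$, with value group $\Z$, satisfy
$$\nu(f)\le C_R\,\nu(I)\,\nu'(f)\le C_R\,e(I;R)\,\nu'(f).$$
\end{corollary}

\begin{proof}
Let $\nu_1,\dots,\nu_m$ be the Rees valuations of $I$. By \cite{Re1} (see also \cite[Theorem 2.8 and Corollary 2.9]{Po}) there are positive integers $d_i$ with $e(I;R/fR)=\sum d_i\nu_i(f)$ and $e(I;R)=\sum d_i\nu_i(I)$. Both assertions now follow from Corollary \ref{AR} (1), Theorem \ref{IR} and the inequality $\m(f)\le\nu'(f)$.
\end{proof}

Luo and Polstra \cite[Main Theorem 4]{LP} prove inequalities of this kind for strongly $F$-regular rings and for rings of klt type, with a constant involving the $F$-signature. For a regular ring their constant is $d\,e(I;R)$, while the Corollary gives $e(I;R)$ and also covers mixed characteristic.

\end{document}
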